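\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Trajectory arclength detects criticality in almost every rotor lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arclength of Hamiltonian trajectories was recently found to develop a kink at the phase transition of the Hamiltonian mean-field model. We prove that its sensitivity to criticality requires neither mean-field coupling nor magnetization. For planar rotors with arbitrary couplings, the normalized arclength $\Omega$, the temperature $T$ and the energy density $e$ obey one law, $\Omega^2=T(1+T-2e)$, with a controlled finite-size error. Arclength and caloric curve therefore have the same singularities. We then prove that such a singularity occurs. Add to any finite-range ferromagnetic coupling on $\mathbb Z^d$, $d\ge2$, an arbitrarily weak translation-invariant tail with random amplitudes, decaying as a stretched exponential or as a summable power. With probability one, neither the arclength nor the free energy can be continued analytically through the critical point from the disordered side. This covers three-dimensional $XY$ transitions and Berezinskii--Kosterlitz--Thouless transitions. For the mean-field model, the same law gives the arclength across the whole critical window with error $O(1/N)$.
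\end{abstract}

\maketitle

\textit{Introduction.---}At a continuous phase transition, correlations become long ranged and the free energy is expected to lose analyticity. The two statements are logically distinct. An observable assembled from local velocities and forces does not measure distant correlations, so its ability to locate a transition has to be proved.

Dynamical signatures of transitions have long been sought in Lyapunov exponents and in the curvature of configuration space \cite{Caiani,Casetti}. Temperature itself can be read from averages of derivatives of the Hamiltonian \cite{Rugh,Jepps}, a method also applied to $XY$ models \cite{Nkojoana}. Jim\'enez-L\'opez and Garc\'ia-Garrido \cite{Source} proposed a simpler probe, the time-averaged arclength of a trajectory, which is a normalized Lagrangian descriptor \cite{Mancho,Chaos}. For the Hamiltonian mean-field (HMF) model \cite{Antoni} they derived a kink at the critical energy, caused by the onset of magnetization, and a critical correction of order $N^{-1/2}$. They left other systems to be examined one by one.

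Short-range systems present a serious obstacle. Rotor lattices are known to have a transition in every dimension $d\ge2$ \cite{FSS,FS,EL}. For nearest-neighbor coupling, the free energy has been proved analytic in the disordered phase \cite{DL}, and a recent preprint establishes the essential singularity of the planar correlation length \cite{OAI}. Analytic continuation of the free energy has been ruled out at low-temperature first-order transitions of discrete spins \cite{Isakov,FP}. However, we know of no proof that the zero-field free energy of a short-range $XY$ model is singular at its critical point in $d=2$ or $3$. The predicted singularities are faint: a finite cusp of the specific heat in $d=3$ \cite{Campostrini}, and an infinitely differentiable one at the Berezinskii--Kosterlitz--Thouless (BKT) point \cite{Kosterlitz}. Does arclength still detect these transitions?

We show that it does for almost every coupling. Theorem 1 makes arclength equivalent to the caloric curve on any rotor network. Theorem 2 proves that both are singular at the critical energy of almost every lattice in a broad class. Its proof compares two lattices that differ only in very distant, very weak bonds. Their entropies are much closer inside the disordered phase than near its boundary, and two bounded analytic functions cannot behave in this way. Propagating decay by subharmonicity goes back to Lebowitz and Penrose \cite{LP,PL}. Randomizing coefficients to force a singularity is classical for power series \cite{Kahane}, and typical behavior in spaces of interactions is a theme of Ref.~\cite{Israel}.

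\textit{Hamiltonian arclength descriptor.---}Take $N$ rotors with $H=K+V(\boldsymbol\theta)$ and $K=\frac12\sum_ip_i^2$. Following Ref.~\cite{Source}, define:
\begin{equation}
\Omega_N=\frac1\tau\int_0^\tau\!\sqrt{Y}\,\mathrm dt,\qquad
Y=\frac{2K+|\nabla V|^2}{N},
\end{equation}
where $NY$ is the squared phase space speed. Brackets denote the microcanonical average over initial conditions at $H=Ne$. The total momentum may be left free ($n=N$) or fixed at zero ($n=N-1$), and we write $\nu=n/N$. Integrating out the momenta leaves an angular density proportional to $K_+^{n/2-1}$, with $K=Ne-V$. The instantaneous and mean kinetic temperatures are $\vartheta=2K/n$ and $T_N(e)=\langle\vartheta\rangle$. Invariance of the measure and Jensen's inequality give, for every $\tau>0$:
\begin{equation}\label{eq:stat}
\langle\Omega_N\rangle=\langle\sqrt Y\rangle,\qquad
\Var\Omega_N\le\Var\sqrt Y .
\end{equation}
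Ergodicity is never assumed.

\textit{Rotor networks and lattices.---}We consider the potentials:
\begin{equation}\label{eq:V}
V=-\sum_{i<j}J_{ij}\cos(\theta_i-\theta_j),\qquad
\max_i\sum_j|J_{ij}|\le B,
\end{equation}
with symmetric couplings of any sign and range. The HMF model has $J_{ij}=J/N$, and the energy density of Ref.~\cite{Source} is then $\mathcal U=e+J/2+O(1/N)$.

A ferromagnetic lattice has $J_{ij}=J(i-j)$, where $J\ge0$ is an even function on $\mathbb Z^d$ with $J(0)=0$ and $\bar J=\sum_xJ(x)<\infty$. We use the maximum norm $|x|$ and the boxes $\Lambda_R=\{|x|\le R\}$, with free boundaries. Let $G^S_{\beta,J}(u,v)$ be the canonical mean of $\cos(\theta_u-\theta_v)$ in a finite set $S$. By Ginibre's inequality \cite{Ginibre}, it is nonnegative and increases with $S$, $\beta$ and $J$. Its infinite-volume limit is written $G_{\beta,J}(v-u)$. The critical point is where the susceptibility diverges:
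\begin{equation}
\beta_c=\sup\Big\{\beta:\ \sum_xG_{\beta,J}(x)<\infty\Big\}.
\end{equation}
If $d\ge2$ and neighbors are coupled, then $\beta_c<\infty$ \cite{FS,EL}.

For $e>-\bar J/2$, the configurational pressure and, up to a constant, the entropy are:
\begin{align}
f_J(\beta)&=\lim_{N\to\infty}\frac1N\log\int e^{-\beta V}\prod_i\frac{\mathrm d\theta_i}{2\pi},\\
s_J(e)&=\min_{\beta>0}\big[\beta e+f_J(\beta)-\tfrac12\log\beta\big].\label{eq:s}
\end{align}
The bracket is strictly convex. Its unique minimizer $\beta_J(e)=s_J'(e)$ is continuous, nonincreasing, and takes every positive value. The critical energy $e_c$ is the largest solution of $\beta_J(e)=\beta_c$. Thus the disordered phase $e>e_c$ is exactly the set where $\beta_J(e)<\beta_c$.

To give meaning to ``almost every'', fix a coupling $J_0\ge0$ and an even envelope $w>0$, and set for $x\neq0$:
\begin{equation}\label{eq:random}
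J(x)=J_0(x)+\xi_x\,w(x).
\end{equation}
The numbers $\xi_x=\xi_{-x}$ are otherwise independent and uniform on $[0,1]$. Each realization is a clean, translation-invariant lattice, since randomness enters only the profile of the interaction.

We call $(J_0,w)$ \emph{admissible} if there are an integer $k\ge1$ and a continuous, increasing, concave function $\rho$, with $\rho(0)=0$ and $\rho(r)/r\to0$, such that:
\begin{equation}\label{eq:adm}
\begin{gathered}
\sum_x\,[J_0(x)+w(x)]\,e^{\rho(|x|)}<\infty,\\
w(x)\ge e^{-k\rho(|x|)},\qquad |\Lambda_r|\le e^{k\rho(r)},
\end{gathered}
\end{equation}
the last two for all large $|x|$ and $r$. For any finite-range $J_0$ and any $\eta>0$, one may take $w=\eta e^{-|x|^a}$ with $0<a<1$ and $\rho=r^a/2$. One may also take $w=\eta|x|^{-\alpha}$ with $\alpha>d$ and $\rho=\frac12(\alpha-d)\log(1+r)$, in which case $J_0$ may decay with the same power. Concavity makes $\rho$ subadditive.

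\textit{Theoretical derivation.---}We first relate arclength to temperature at finite $N$.

\smallskip
\textbf{Theorem 1.} \emph{Let $V$ be given by Eq.~\eqref{eq:V}, let $N\ge6$, and put $\sigma_N^2=\Var\vartheta+1/N$. At every energy above the ground state and for every $\tau>0$:}
\begin{gather}
\big|\langle\Omega_N\rangle^2-T_N(1+T_N-2e)\big|+\Var\Omega_N\le\frac{C\sigma_N^2}{T_N},\label{eq:finite}\\
\sigma_N^2\le\frac CN\Big(3-\nu\,\frac{\mathrm dT_N}{\mathrm de}\Big),\label{eq:sigma}
\end{gather}
\emph{where $C$ depends only on $B$ and on an upper bound for $e$. If $\vartheta\to T(e)>0$ in probability, then $\Omega_N\to\Omega_\infty$ in mean square, uniformly in $\tau$, and:}
\begin{equation}\label{eq:law}
\Omega_\infty^2=T\,(1+T-2e).
\end{equation}
\emph{On every ferromagnetic lattice this convergence holds at all $e>-\bar J/2$, with $T=1/\beta_J(e)$.}
\smallskip

\emph{Proof.} The potential satisfies $\Delta V=-2V$. For smooth $g$, the divergence of $K_+^{n/2}g\nabla V$ integrates to zero over the angles. With $Q=|\nabla V|^2+2\vartheta V$, this reads:
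\begin{equation}
\langle gQ\rangle=\langle\vartheta\,\nabla V\cdot\nabla g\rangle .
\end{equation}
The choice $g=1$ gives $\langle Q\rangle=0$, the usual configurational temperature identity \cite{Jepps}. Next take $g=Q$. In terms of the Hessian $V''$:
\begin{equation}
\nabla Q=2V''\nabla V+(2\vartheta-4V/n)\nabla V .
\end{equation}
Since $\|V''\|\le2B$, $|\nabla V|^2\le NB^2$, $|V|\le NB/2$ and $\vartheta\le C$, we obtain $\langle Q^2\rangle\le CN$.

Energy conservation gives $V/N=e-\nu\vartheta/2$, and hence the exact relation:
\begin{equation}
Y=\vartheta\,(\nu+\nu\vartheta-2e)+Q/N .
\end{equation}
It follows that $\langle Y\rangle=T_N(1+T_N-2e)+O(\sigma_N^2)$ and $\Var Y\le C\sigma_N^2$. Also $\langle Y\rangle\ge\nu T_N$ and:
\begin{equation}
\langle Y\rangle-\langle\sqrt Y\rangle^2=\Var\sqrt Y
\le\Big\langle\big(\sqrt Y-\sqrt{\langle Y\rangle}\big)^2\Big\rangle\le\frac{\Var Y}{\langle Y\rangle}.
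\end{equation}
Together with Eq.~\eqref{eq:stat}, this proves Eq.~\eqref{eq:finite}. Equation \eqref{eq:law} follows because $\vartheta$ is bounded.

Differentiating $\langle K\rangle=\int K_+^{n/2}/\int K_+^{n/2-1}$ gives the fluctuation formula of Ref.~\cite{Pearson}:
\begin{equation}
2-\nu\,\frac{\mathrm dT_N}{\mathrm de}=(n-2)\Big\langle\frac{(\vartheta-T_N)^2}{\vartheta\,T_N}\Big\rangle .
\end{equation}
The denominator is bounded above, which proves Eq.~\eqref{eq:sigma}.

On a lattice with independent uniform angles, $v=V/N$ obeys a large-deviation principle with the convex rate $\mathcal I(v)=\sup_{b\in\mathbb R}[-bv-f_J(b)]$, finite on $(-\bar J/2,0]$ \cite{Lanford,Georgii}. Under the weight $K_+^{n/2-1}$, $v$ therefore concentrates at the maximizer $v_*$ of $\frac12\log(e-v)-\mathcal I(v)$, which is unique by strict concavity. Put $b=1/[2(e-v_*)]$. Maximality means $-b\in\partial\mathcal I(v_*)$, or equivalently $-v_*\in\partial f_J(b)$. This is the condition for $b$ to minimize Eq.~\eqref{eq:s}. Thus $\vartheta\to2(e-v_*)=1/\beta_J(e)$. \hfill$\square$

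\smallskip
By Eq.~\eqref{eq:sigma}, $\sigma_N^2=O(1/N)$ wherever the heat capacity is positive, including at critical points. The law \eqref{eq:law} contains no couplings. Since $\Omega_\infty^2\ge T>0$, it has the analytic inverse:
\begin{equation}\label{eq:inverse}
T=e-\tfrac12+\sqrt{\big(e-\tfrac12\big)^2+\Omega_\infty^2}\,.
\end{equation}
Hence $\Omega_\infty(e)$ is analytic exactly where $T(e)$ is. It remains to prove that a singularity exists.

\smallskip
\textbf{Theorem 2.} \emph{Let $(J_0,w)$ be admissible and $d\ge2$. For almost every $J$ in Eq.~\eqref{eq:random}, no function analytic near $e_c$ agrees with $\Omega_\infty$ on an interval $(e_c,e')$. Likewise, $f_J$ has no analytic continuation through $\beta_c$ from $\beta<\beta_c$. For $d=1$ the same holds for almost every $J$ with $\beta_c<\infty$.}
\smallskip

We need two facts about correlations. Both follow the Simon--Lieb argument in the form of Ref.~\cite{DCT}. For a finite set $S\ni0$, define:
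\begin{equation}
\kappa(v)=\frac\beta2\sum_{u\in S}G^S_{\beta,J}(0,u)\,J(v-u)\quad(v\notin S),
\end{equation}
and $\phi_\beta(S)=\sum_{v\notin S}\kappa(v)$.

\smallskip
\textbf{Lemma.} \emph{Suppose that $\sum_xJ(x)e^{\rho(|x|)}<\infty$ and $\beta_c<\infty$. Then:} (a) \emph{$\phi_{\beta_c}(S)\ge1$ for every finite $S\ni0$;} (b) \emph{for each $\beta<\beta_c$, $\sum_{|x|>r}G_{\beta,J}(x)\le C_\beta e^{-\rho(r)}$.}
\smallskip

\emph{Proof.} We use the Lieb--Rivasseau inequality \cite{Lieb,Rivasseau}. If a set $\mathcal B$ separates $0$ from $x$ in a finite ferromagnetic rotor network, it states that $G(0,x)\le\sum_{b\in\mathcal B}G^{\rm in}(0,b)\,G(b,x)$, where $G^{\rm in}$ keeps only the bonds on the side of $0$.

On each bond $uv$ leaving $S$, insert an auxiliary rotor $b$. Join it to $u$ with strength $J(v-u)$, and to $v$ with a strength tending to infinity. In the inner network $b$ has a single bond, so $G^{\rm in}(0,b)$ equals $G^S(0,u)$ times $I_1(z)/I_0(z)\le z/2$, where $z=\beta J(v-u)$. Consequently:
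\begin{equation}\label{eq:SL}
G(x)\le\mathbf 1_S(x)+\sum_{v\notin S}\kappa(v)\,G(x-v).
\end{equation}
The corresponding inequality holds in any finite box $\Lambda$, around any site. Summing it shows that $\chi_\Lambda=\max_i\sum_jG^\Lambda(i,j)$ satisfies $\chi_\Lambda\le|S|+\phi_\beta(S)\chi_\Lambda$. Thus $\phi_\beta(S)<1$ implies finite susceptibility. Since $\phi_\beta(S)$ is continuous in $\beta$, it even implies $\beta<\beta_c$. This proves (a), and $S=\{0\}$ shows that $\beta_c>0$.

For $\beta<\beta_c$, dominated convergence gives $\phi_\beta(\Lambda_R)\to0$. Fix $S=\Lambda_R$ with $\phi_\beta(S)<1$, and let $\rho_\lambda(r)=\min\{\lambda r,\rho(r)\}$. Because $\sum_v\kappa(v)e^{\rho(|v|)}<\infty$, we have $\sum_v\kappa(v)e^{\rho_\lambda(|v|)}<1$ for small $\lambda>0$. Multiply Eq.~\eqref{eq:SL} by the bounded submultiplicative weight $\exp\min\{\rho_\lambda(|x|),L\}$ and sum over $x$. The resulting bound is independent of $L$, so $\sum_xG(x)e^{\rho_\lambda(|x|)}<\infty$. Finally, $\rho_\lambda=\rho$ at large distances, which proves (b). \hfill$\square$

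\smallskip
\emph{Proof of Theorem 2.} If $\Omega_\infty$ continues through $e_c$, then so do $T=1/s_J'$ and $s_J$, by Eq.~\eqref{eq:inverse}. If $f_J$ continues through $\beta_c$, then $e(\beta)=1/(2\beta)-f_J'(\beta)$ continues with strictly negative slope. Its inverse again continues $s_J'$. It therefore suffices to exclude a continuation of $s_J$.

Let $U\subset\mathbb C$ be an open disk with rational real center and rational radius, and let $W\ge1$ be an integer. Let $\mathcal E$ be the set of couplings in the range of Eq.~\eqref{eq:random} with the following properties: $\beta_c<\infty$, $e_c\in U$, and $s_J$ agrees on $U\cap(e_c,\infty)$ with a holomorphic function $\tilde s_J$ bounded by $W$ on $U$. This set is the projection of a Borel set of pairs $(J,\tilde s)$, and so is measurable. There are countably many choices of $(U,W)$. We assume $\mathbb P(\mathcal E)>0$ for one of them and derive a contradiction.

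\emph{Step 1: two nearby lattices in $\mathcal E$.} For a large integer $r$, define $R$ by $\rho(R)=(k+2)\rho(r)$, and let $\mathcal A=\Lambda_R\setminus\Lambda_r$. Put $m=k(k+2)$, $q=5m+3$, and:
\begin{equation}
\varepsilon=e^{-\rho(r)},\qquad \gamma=\varepsilon^{2m+1},\qquad \delta=\varepsilon^{q}.
\end{equation}
By Eq.~\eqref{eq:adm}, $\varepsilon\to0$, $|\Lambda_r|\le\varepsilon^{-k}$, $|\Lambda_R|\le\varepsilon^{-m}$, and $w\ge\varepsilon^m$ on $\mathcal A$. Weaken the bonds in this annulus:
\begin{equation}
J'=J-\delta\,\mathbf 1_{\mathcal A}.
\end{equation}

The laws of $J$ and $J'$ differ in total variation by at most $\sum_{\mathcal A}\delta/w\le\delta\varepsilon^{-2m}\to0$. Given $p>0$, choose an event $\mathcal C$ that depends on finitely many couplings and has $\mathbb P(\mathcal E\triangle\mathcal C)<p$. For large $r$ these couplings are unchanged, so:
\begin{align}
\mathbb P(J\in\mathcal E,\,J'\notin\mathcal E)
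&\le\mathbb P(J\in\mathcal E\setminus\mathcal C)+\mathbb P(J'\in\mathcal C\setminus\mathcal E)\nonumber\\
&\le2p+o(1).
\end{align}
Hence $\mathbb P(J\in\mathcal E,\,J'\in\mathcal E)\to\mathbb P(\mathcal E)>0$. By the reverse Fatou lemma, some $J\in\mathcal E$ has $J'\in\mathcal E$ for infinitely many $r$.

Fix this $J$, and let $r\to\infty$ along those values. Below, $\beta_c$ and $e_c$ refer to $J$, and the positive constants $c,C$ do not depend on $r$. Since $0\le J'\le J$, we have $\beta_c(J')\ge\beta_c$.

\emph{Step 2: their free energies.} Let $D=f_J-f_{J'}$. Interpolate linearly between the two couplings in a finite box, and pass to the limit using Ginibre monotonicity:
\begin{equation}\label{eq:D}
\frac{\beta\delta}2\sum_{x\in\mathcal A}G_{\beta,J'}(x)\le D(\beta)\le\frac{\beta\delta}2\sum_{x\in\mathcal A}G_{\beta,J}(x).
\end{equation}
For any fixed $\beta_1<\beta_c$, part (b) of the Lemma gives:
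\begin{equation}\label{eq:small}
0\le D(\beta)\le C\,\delta\varepsilon\qquad(\beta\le\beta_1).
\end{equation}

Near $\beta_c$ the factor $\varepsilon$ is absent. Apply part (a) to $S=\Lambda_R$, separating the sites $u\in\Lambda_r$ from the rest:
\begin{equation}
\frac2{\beta_c}\le|\Lambda_r|\sum_{|y|>R-r}J(y)+\bar J\sum_{u\in\mathcal A}G^{\Lambda_R}_{\beta_c,J}(0,u).
\end{equation}
Subadditivity gives $\rho(R-r)\ge(k+1)\rho(r)$, so the first term is at most $C\varepsilon^{-k}\varepsilon^{k+1}=C\varepsilon$. The last sum is therefore at least $c$.

Now replace $(\beta_c,J)$ by $(\beta_c-\gamma,J')$. The Boltzmann exponent in $\Lambda_R$ changes uniformly by at most $C|\Lambda_R|(\gamma+\delta|\mathcal A|)\le C\varepsilon^{m+1}$. Each correlation changes by the same order, and their sum over $\mathcal A$ by at most $C\varepsilon$. Enlarging the volume only increases this sum. Equation \eqref{eq:D} then yields:
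\begin{equation}\label{eq:large}
D(\beta_c-\gamma)\ge c\,\delta .
\end{equation}

\emph{Step 3: their entropies.} Let $e\ge e_c$. Inserting each minimizer of Eq.~\eqref{eq:s} into the other variational problem gives:
\begin{equation}\label{eq:sandwich}
D\big(\beta_J(e)\big)\le s_J(e)-s_{J'}(e)\le D\big(\beta_{J'}(e)\big).
\end{equation}
The term $-\frac12\log\beta$ makes the bracket in Eq.~\eqref{eq:s} uniformly convex on $(0,\beta_c+1]$. The bracket for $J$ therefore rises by at least $c\gamma^2=c\varepsilon^{4m+2}$ between $\beta_J(e)$ and $\beta_J(e)+\gamma$. On the same range, $0\le D\le C\delta|\mathcal A|\le C\varepsilon^{4m+3}$. The convex bracket for $J'$ thus also rises between these two points, so for large $r$ and all $e\ge e_c$:
\begin{equation}\label{eq:shift}
\beta_{J'}(e)<\beta_J(e)+\gamma .
\end{equation}
Whenever $\beta_J(e)\le\beta_c-\gamma$, both lattices are consequently disordered at energy $e$. At such points of $U$, the difference $s_J-s_{J'}$ equals the holomorphic function $h=\tilde s_J-\tilde s_{J'}$, and $|h|\le2W$ throughout $U$.

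\emph{Step 4: contradiction.} Choose $\ell>0$ such that the closed disk $|z-e_c|\le2\ell$ lies in $U$. Choose $\zeta\in(0,1)$ so small that:
\begin{equation}\label{eq:zeta}
q':=(q+1)\big(1-\tfrac4\pi\sqrt\zeta\big)>q,
\end{equation}
and put $e_1=e_c+\zeta\ell$. Fix $\beta_1$ strictly between $\beta_J(e_1)$ and $\beta_c$. For large $r$, Eqs.~\eqref{eq:small}, \eqref{eq:sandwich} and \eqref{eq:shift} give:
\begin{equation}\label{eq:slit}
|h|\le C\varepsilon^{q+1}\quad\text{on }[e_1,e_1+\ell].
\end{equation}
Let $e_r$ solve $\beta_J(e_r)=\beta_c-\gamma$. For large $r$ it lies in $(e_c,e_1)$, and Eqs.~\eqref{eq:large} and \eqref{eq:sandwich} give:
\begin{equation}\label{eq:tip}
h(e_r)\ge c\,\varepsilon^q .
\end{equation}

Consider the disk $|z-e_1|<\ell$, slit along $[e_1,e_1+\ell]$. A square root maps it onto a half disk, which shows that the harmonic measure of the outer circle seen from $e_r$ is:
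\begin{equation}
\omega=\frac4\pi\arctan\sqrt{\frac{e_1-e_r}{\ell}}\le\frac4\pi\sqrt\zeta .
\end{equation}
The two-constants theorem \cite{Ransford}, that is, the maximum principle for $\log|h|$, combines with Eq.~\eqref{eq:slit} to give:
\begin{equation}
|h(e_r)|\le(2W)^\omega\big(C\varepsilon^{q+1}\big)^{1-\omega}\le C\varepsilon^{q'}.
\end{equation}
Since $q'>q$, this contradicts Eq.~\eqref{eq:tip} as $\varepsilon\to0$. \hfill$\square$

\smallskip
\textit{Results.---}Take for $J_0$ the nearest-neighbor coupling, and $w=\eta e^{-\sqrt{|x|}}$ with $\eta$ as small as desired. In $d=3$, Theorem 2 gives a singular arclength for almost every such perturbation of the $XY$ model studied in Ref.~\cite{Caiani}. In $d=2$ these lattices have no spontaneous magnetization at any temperature \cite{Mermin}, yet their arclength and free energy are singular at the BKT point. The choice $J_0=|x|^{-\alpha}$ and $w=\eta J_0$ covers long-range rotors for every $\alpha>d$. The singularity is already present on the disordered branch. This differs from the HMF model, whose disordered branch $\Omega_\infty=\sqrt{2e}$ continues analytically through the transition.

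Theorem 1 also determines the form of any singularity. With $c_V=\mathrm de/\mathrm dT$, Eq.~\eqref{eq:law} gives:
\begin{equation}
\frac{\mathrm d\Omega_\infty}{\mathrm de}=\frac{1}{2\Omega_\infty}\Big[\frac{T+\Omega_\infty^2/T}{c_V}-2T\Big].
\end{equation}
The slope jumps if and only if $1/c_V$ does. For the HMF model, $e_c=J/4$, $\Omega_\infty^2=T=J/2$, and $c_V$ drops from $5/2$ to $1/2$. These values reproduce both one-sided slopes of Ref.~\cite{Source}. The singularities predicted in $d=2$ and $3$ \cite{Kosterlitz,Campostrini} produce no kink, which is why Theorem 2 concerns analyticity.

Finally, Eq.~\eqref{eq:finite} extends the HMF finite-size law to the whole critical window. Put $e=J/4+Jy/\sqrt N$ with $y$ bounded, and $z=\sqrt NM^2$, where $M$ is the modulus of the magnetization. For independent angles and $M\le M_0$ small, the saddle-point expansion \cite{Jensen} gives the magnetization vector the density:
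\begin{equation}
\frac N\pi\,e^{-N[M^2+M^4/4+O(M^6)]}\,\big[1+O(M^2+N^{-1})\big].
\end{equation}
The microcanonical weight is $(2e+JM^2-J/N)^{n/2-1}$. Expanding its logarithm shows that the density of $z\ge0$ is proportional to:
\begin{equation}
\exp\Big[-4yz-\tfrac54z^2+O\big((1+z^3)/\sqrt N\big)\Big].
\end{equation}
For small $M_0$ this is dominated by $Ce^{-cz^2}$. The region $M>M_0$ has exponentially small probability, since Cram\'er's rate is at least $M^2$ while $\frac12\log(1+2M^2)<M^2$. Therefore $\Var\vartheta=O(1/N)$ and $\langle z\rangle=F(y)+O(N^{-1/2})$, where:
\begin{equation}
F(y)=-\frac{8y}5+\frac{2}{\sqrt{5\pi}}\,\frac{e^{-16y^2/5}}{\operatorname{erfc}(4y/\sqrt5)}.
\end{equation}
Inserting $T_N=2e+J\langle M^2\rangle+O(1/N)$ into Eq.~\eqref{eq:finite} gives:
\begin{equation}
\langle\Omega_N\rangle=\sqrt{\frac J2}\,\Big[1+\frac{2y+(1+J/2)F(y)}{\sqrt N}\Big]+O(N^{-1}).
\end{equation}
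At $y=0$ this recovers the correction $(2+J)\sqrt{J/(10\pi N)}$ of Ref.~\cite{Source}, with the remainder $o(N^{-1/2})$ sharpened to $O(N^{-1})$.

\textit{Conclusions.---}On rotor networks, trajectory arclength carries the same information as the caloric curve, and it can be converted into temperature without knowing the couplings. On almost every admissible ferromagnetic lattice with a transition, it is singular at the critical energy. This holds in every dimension and whether or not the system magnetizes. The proof uses no critical exponent and no exact solution.

Two limitations remain. Theorem 2 does not identify the exceptional null set, so it does not decide any single prescribed model, including the unperturbed nearest-neighbor lattice. It also proves that the singularity exists without determining its strength. By Theorem 1, both questions about arclength are now equivalent to the corresponding questions about the entropy.

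\end{document}
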